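\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\RR}{\mathbb R}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calQ}{{\mathcal Q}}
\def\diam{{\rm diam}}

\begin{document}
\title{On Axially Symmetric Hulls of Planar Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every planar convex body is contained in an axially symmetric convex body of at most $3/2$ times its area. This improves Lassak's bound $31/16$. The optimal constant is at least $\sqrt2$, and we do not determine it in general. We do show that it equals $\sqrt2$ in the limit of thin bodies, and also for bodies having a diameter on their boundary. The proofs rest on an inequality of Rogers--Shephard type for concave functions and on a sharp inequality for affine reflections.
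\end{abstract}

\section{Introduction and results}\label{sec:intro}

Throughout, a convex body is a compact convex subset of $\RR^2$ with interior points. We write $|K|$ for the area of $K$, and $K\vee L$ for the convex hull of $K\cup L$. A classical theorem of Estermann \cite{Est} says that every convex body lies in a centrally symmetric convex body of at most twice its area, and triangles show that the factor $2$ is needed. For the higher dimensional question and for other measures of symmetry, see \cite{FR} and \cite{Gru}.

The corresponding problem for symmetry about a line is open. Put
\[
\alpha(K)=\min_R\frac{|K\vee RK|}{|K|},
\]
where $R$ runs over the orthogonal reflections in lines. Thus $\alpha(K)|K|$ is the least area of an axially symmetric convex body containing $K$, and the problem is to find the supremum of $\alpha$. Measures of axial symmetry were studied systematically in 1966 by de Valcourt \cite{dV}. A circumscribed rectangle gives $\alpha(K)\le2$, and in 2002 Lassak \cite{Las} proved that
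\begin{equation}\label{eq:Lassak}
\alpha(K)\le \frac{31}{16}=1.9375 .
\end{equation}
We know of no later improvement. For algorithmic aspects see \cite{ABC}, and for the companion problem on inscribed axially symmetric bodies see \cite{Las} and \cite{GMSW}.

In the other direction, there are thin triangles for which $\alpha$ is arbitrarily close to $\sqrt2=1.414\ldots$ We claim no novelty for this lower bound, which is verified in the appendix, or for the guess that it is the truth.

\begin{conj}\label{conj}
Every convex body $K\subset\RR^2$ satisfies $\alpha(K)\le\sqrt2$.
\end{conj}

We fall short of proving Conjecture \ref{conj} in full. Our first result removes more than four fifths of the gap between $\sqrt2$ and \eqref{eq:Lassak}.

\begin{thm}\label{thm:main}
Every convex body $K\subset\RR^2$ satisfies $\alpha(K)\le 3/2$.
\end{thm}

Unlike the ratio in Estermann's theorem, $\alpha$ is not affinely invariant, so a maximizing sequence may collapse to a segment. Our second result determines the optimal constant for all such sequences.

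\begin{thm}\label{thm:thin}
Every convex body $K\subset\RR^2$ satisfies
\[
\alpha(K)\le\sqrt2+144\left(\frac{|K|}{\diam(K)^2}\right)^2 .
\]
Moreover, the upper limit of $\alpha(K)$ as $|K|/\diam(K)^2\to0$ equals $\sqrt2$.
\end{thm}

By Blaschke's selection theorem, it follows that either Conjecture \ref{conj} holds or the supremum of $\alpha$ is attained.

Theorem \ref{thm:thin} comes from a sharp affine statement. An \emph{affine reflection} is an affine involution whose fixed points form a line, called its \emph{axis}. It moves all other points parallel to a second line, called its \emph{direction}.

\begin{thm}\label{thm:affine}
Let $K\subset\RR^2$ be a convex body and let $L$ be a line. There is an affine reflection $R$, with either its axis or its direction parallel to $L$, such that
\[
|K\vee RK|\le\sqrt2\,|K| .
\]
The constant $\sqrt2$ is best possible.
\end{thm}

We also obtain the conjectured bound for a class of bodies which includes all triangles, and for which it is therefore sharp.

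\begin{thm}\label{thm:boundary}
If the boundary of $K$ contains a segment of length $\diam(K)$, then $\alpha(K)\le\sqrt2$.
\end{thm}

The constant $\sqrt2$ enters through a functional inequality. For a bounded function $f$ on $[-1,1]$, its \emph{even envelope} $f^\vee$ is the least even concave function with $f^\vee\ge f$. We put $E(f)=\int_{-1}^1f^\vee$.

\begin{thm}\label{thm:func}
Every continuous concave function $f\colon[-1,1]\to[0,\infty)$ with $f(\pm1)=0$ satisfies
\[
f(0)\,E(f)\le\Bigl(\int_{-1}^1 f\Bigr)^2 .
\]
\end{thm}

In geometric terms, the area of a symmetric hull times the area of an inscribed symmetric triangle is at most the squared area of the body. Inequalities of this form go back to Rogers and Shephard \cite{RS2}. We also use repeatedly that the area of a convex hull is sublinear under addition of parallel chords. This is a form of their convexity theorem for linear parameter systems \cite{RS3}.

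\medskip
\noindent{\bf Notations:} Integrals without limits are over $[-1,1]$, and $t_\pm=\max\{\pm t,0\}$. We write $c=\sqrt2-1$, so that $c^2=1-2c$. Let $\calC$ be the cone of continuous, piecewise linear, concave functions on $[-1,1]$ which vanish at $\pm1$. For $f,g\in\calC$ let
\[
K(f,g)=\{(x,y)\ |\ -1\le x\le1,\ -g(x)\le y\le f(x)\},
\]
and put $A=(-1,0)$, $C=(1,0)$. A polygon is in \emph{normal position} if it contains $A$ and $C$ and has diameter $2$. It is then of the form $K(f,g)$. Every polygon can be brought to normal position by a similarity.

It suffices to prove the upper bounds above for polygons, and Theorem \ref{thm:func} for $f\in\calC$. Indeed, if $K_j\to K$ and $R_j$ are affine reflections with $|K_j\vee R_jK_j|$ bounded, then the maps $R_j$ are bounded and have a convergent subsequence.

\medskip
\noindent{\bf Organization of the paper:} Section \ref{sec:envelope} treats the even envelope and contains the proof of Theorem \ref{thm:func}. Theorems \ref{thm:main} and \ref{thm:boundary} are proved in Section \ref{sec:main}. Section \ref{sec:affine} gives the upper bounds in Theorems \ref{thm:affine} and \ref{thm:thin}, and the appendix shows that they are sharp.

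\section{The even envelope}\label{sec:envelope}

For $-1<l\le r<1$ define the \emph{trapezoid}
\[
\Lambda_{l,r}(x)=\min\Bigl\{\frac{1+x}{1+l},\,1,\,\frac{1-x}{1-r}\Bigr\},
\]
and call $\Lambda_p=\Lambda_{p,p}$ a \emph{tent}. Then
\begin{equation}\label{eq:trap}
\int\Lambda_{l,r}=1+\frac{r-l}2,\qquad E(\Lambda_{l,r})=1+\max\{r,-l\}.
\end{equation}
Since $(f+g)^\vee\le f^\vee+g^\vee$, the functional $E$ is sublinear. The next lemma therefore reduces linear estimates for $E$ to \eqref{eq:trap}.

\begin{lem}\label{lem:decomp}
Every $f\in\calC$ is a non-negative combination of tents. If $f$ attains its maximum at $p\in(-1,1)$, then $f$ is also a non-negative combination of trapezoids $\Lambda_{l,r}$ with $l\le p\le r$.
\end{lem}

\begin{proof}[{\bf Proof of Lemma \ref{lem:decomp}}]
Choose a combination of tents whose derivative has the same jumps as $f'$. It differs from $f$ by an affine function vanishing at $\pm1$, which proves the first claim.

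For the second claim we may assume $f(p)=1$. Since $f$ is concave and non-decreasing on $[-1,p]$, on this interval it equals $\sum_i a_i\min\{\frac{1+x}{1+l_i},1\}$ with $l_i\le p$, $a_i\ge0$ and $\sum a_i=1$. In the same way, on $[p,1]$ it equals $\sum_j b_j\min\{\frac{1-x}{1-r_j},1\}$ with $r_j\ge p$, $b_j\ge0$ and $\sum b_j=1$. Hence $f=\sum_{i,j}a_ib_j\Lambda_{l_i,r_j}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:func}}]
By symmetry, we may assume that $f\in\calC$ attains its maximum at some $p\in[0,1)$. For $l\le p\le r$ we have
\begin{align*}
\frac{E(\Lambda_{l,r})}{1+p}&\le\frac{1+r}{1+p}+l_-\le 1+r-p+l_- ,\\
(1+p)\Lambda_{l,r}(0)&=\frac{1+p}{1+l_+}\le1+p-l_+ .
\end{align*}
The right-hand sides add up to $2+r-l=2\int\Lambda_{l,r}$. By Lemma \ref{lem:decomp} and sublinearity,
\[
\frac{E(f)}{1+p}+(1+p)f(0)\le2\int f .
\]
The inequality between the arithmetic and geometric means completes the proof.
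\end{proof}

For Theorem \ref{thm:main} we need a linear variant, in which $f(0)$ is replaced by the value at $0$ of a sufficiently steep line lying above $f$.

\begin{lem}\label{lem:line}
For every $f\in\calC$ there are real numbers $b,s$ such that $f(x)\le b+sx$ on $[-1,1]$, and
\[
E(f)+2b\le3\int f,\qquad b\le4|s| .
\]
\end{lem}

\begin{proof}[{\bf Proof of Lemma \ref{lem:line}}]
By symmetry and Lemma \ref{lem:decomp}, we may assume that $f$ is a non-negative combination of trapezoids $\Lambda=\Lambda_{l,r}$ with $r\ge0$. For each of them put
\[
b(\Lambda)=\frac12\Bigl(3\int\Lambda-E(\Lambda)\Bigr)=1+\frac34(r-l)-\frac12\max\{r,-l\}.
\]
If $l\ge0$, then $b(\Lambda)\ge1-\frac l2\ge\frac1{1+l}$, and so $\Lambda\le b(\Lambda)(1+x)$.

If $l<0$, then $b(\Lambda)\ge1+\frac{r+|l|}4$. A non-negative affine function on $[-1,1]$ which is at least $1$ on $[l,r]$ lies above $\Lambda$. Therefore $\Lambda$ lies below each of the functions
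\[
\Bigl(1+\frac{|l|}4\Bigr)\Bigl(1+\frac x5\Bigr),\quad
\Bigl(1+\frac{|l|}2\Bigr)\Bigl(1+\frac x3\Bigr),\quad
\Bigl(1+\frac r2\Bigr)\Bigl(1-\frac x3\Bigr).
\]
The first of the three constant factors is at most $b(\Lambda)$, and so is the average of the other two.

Write $f=f_1+f_2$, where $f_1$ collects the terms with $l\ge0$ and $f_2$ those with $l<0$. Let $b_1,b_2$ be the corresponding combinations of the numbers $b(\Lambda)$, and put $b=b_1+b_2$. Sublinearity gives $E(f)+2b\le3\int f$. By the estimates above,
\[
f_1\le b_1(1+x),\qquad f_2\le b_2\Bigl(1+\frac x5\Bigr),\qquad f_2\le b_2\Bigl(1+\frac{\sigma x}3\Bigr),
\]
the last inequality holding for at least one sign $\sigma\in\{-1,1\}$. If $15b_1\ge b_2$, take $s=b_1+b_2/5$, which is at least $b/4$. Otherwise take $s=b_1+\sigma b_2/3$, and then $|s|\ge b_2/3-b_1\ge b/4$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:boundary}}\label{sec:main}

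Two lines, one above and one below a polygon in normal position, cut a trapezoid from the strip $|x|\le1$. This trapezoid is invariant under an affine reflection, but in general not under an orthogonal one. The next lemma uses the bound on the diameter to replace it by an axially symmetric body of no greater area.

\begin{lem}\label{lem:wedge}
Let $K=K(f,g)$ be in normal position. Suppose that $f\le b_1+s_1x$ and $g\le b_2+s_2x$ on $[-1,1]$, where $|s_2|\le|s_1|$ and $b_2\le4|s_2|$. Then $K$ is contained in an axially symmetric convex body of area at most $2(b_1+b_2)$.
\end{lem}

\begin{proof}[{\bf Proof of Lemma \ref{lem:wedge}}]
Replacing $x$ by $-x$ if necessary, assume that $s_1\ge|s_2|$. Put $\theta_i=\arctan s_i$ and $\omega=(\theta_1+\theta_2)/2\in[0,\theta_1]$. The set
\[
W=\{(x,y)\in\RR^2\ |\ -b_2-s_2x\le y\le b_1+s_1x\}
\]
contains $K$. It is an angle of size $2\omega$, or a strip if $\omega=0$. Its axis of symmetry is parallel to the unit vector $e$ with argument $(\theta_1-\theta_2)/2$.

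Suppose that $z\in W$ has distances $d_1,d_2$ from the two boundary lines. Then the chord of $W$ through $z$ perpendicular to $e$ has length $(d_1+d_2)/\cos\omega$, and this length is non-decreasing in $\langle z,e\rangle$. Let $z_0$ minimize $\langle\cdot,e\rangle$ on $K$, and let $S$ be the chord through $z_0$ perpendicular to $e$. Comparing $S$ with the chord through $A$, we see that its length $\lambda$ satisfies
\begin{equation}\label{eq:chord}
\lambda\le(b_1-s_1)\frac{\cos\theta_1}{\cos\omega}+(b_2-s_2)\frac{\cos\theta_2}{\cos\omega}.
\end{equation}
Since $\diam(K)=2$, the body $K$ lies in the axially symmetric convex set
\[
M=\{z\in W\ |\ \langle z-z_0,e\rangle\ge0,\ {\rm dist}(z,S)\le2\}.
\]
This set consists of a rectangle with sides $2$ and $\lambda$, and two circular sectors of radius $2$ and angle $\omega$. Hence $|M|=2(\lambda+2\omega)$, and it remains to show that $\lambda+2\omega\le b_1+b_2$.

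Note that $b_i-s_i\ge0$ and $\cos\theta_1\le\cos\omega$. Also $s_i-\theta_i=\int_0^{\theta_i}\tan^2t\,dt$. In view of \eqref{eq:chord}, it is enough to prove that
\begin{equation}\label{eq:trig}
(b_2-s_2)\Bigl(\frac{\cos\theta_2}{\cos\omega}-1\Bigr)\le\int_0^{\theta_1}\tan^2t\,dt+\int_0^{\theta_2}\tan^2t\,dt .
\end{equation}
Put $\beta=|\theta_2|$. The right-hand side is non-negative, so we may assume that $\beta<\omega$. Then
\[
|s_2|\Bigl(\frac{\cos\beta}{\cos\omega}-1\Bigr)=\sin\beta\int_\beta^\omega\frac{\sin t}{\cos^2t}\,dt\le\int_\beta^\omega\tan^2t\,dt=:J .
\]

Suppose first that $s_2<0$. Then $b_2-s_2\le5|s_2|$, so the left-hand side of \eqref{eq:trig} is at most $5J$. Here $\theta_1=2\omega+\beta$, and since $\tan2t\ge2\tan t$, the right-hand side is
\[
\int_\beta^{2\omega+\beta}\tan^2t\,dt\ge\int_0^{2\omega}\tan^2t\,dt\ge8\int_0^\omega\tan^2t\,dt\ge8J .
\]

Suppose now that $s_2\ge0$. Then $b_2-s_2\le3s_2$, so the left-hand side of \eqref{eq:trig} is at most $3J$. Put $\gamma=\omega-\beta$, so that $\theta_1=\omega+\gamma$. The function $\phi(t)=\tan^2(t_+)$ is convex on $(-\infty,\pi/2)$. Integrating $2\phi(t)\le\phi(t-\gamma)+\phi(t+\gamma)$ over $[\beta,\omega]$ gives
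\[
2J\le\int_0^\beta\phi+\int_\omega^{\theta_1}\phi .
\]
Adding $J$ to both sides, we get $3J\le\int_0^{\theta_1}\phi$, and \eqref{eq:trig} follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Let $K=K(f,g)$ be in normal position. Apply Lemma \ref{lem:line} to $f$ and to $g$, obtaining lines $b_1+s_1x$ and $b_2+s_2x$. After reflecting in the $x$-axis if necessary, we have $|s_2|\le|s_1|$. Lemma \ref{lem:wedge} then gives an axially symmetric convex body $M\supset K$ with $|M|\le2(b_1+b_2)$.

A second such body is
\[
N=\{(x,y)\ |\ -1\le x\le1,\ -g^\vee(x)\le y\le f^\vee(x)\},
\]
which is symmetric about the $y$-axis. By Lemma \ref{lem:line},
\[
|M|+|N|\le\bigl(E(f)+2b_1\bigr)+\bigl(E(g)+2b_2\bigr)\le3|K| .
\]
One of the two bodies therefore has area at most $\frac32|K|$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:boundary}}]
We may assume that $K=K(f,0)$ is in normal position. Apply Lemma \ref{lem:wedge} with $b_2=s_2=0$, and with $b_1+s_1x$ a supporting line of the graph of $f$ at $x=0$. This gives $|M|\le2f(0)$. With $N$ as above, Theorem \ref{thm:func} yields $|M|\,|N|\le2f(0)E(f)\le2|K|^2$.
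\end{proof}

\section{Affine reflections and thin bodies}\label{sec:affine}

For $f,g\in\calC$, let $a(f,g)=\int(f+g)$ be the area of $K(f,g)$. Given $s\in\RR$ and an affine function $m$, consider the affine reflections
\[
(x,y)\mapsto(-x,\,y-2sx)\qquad\text{and}\qquad(x,y)\mapsto(x,\,2m(x)-y).
\]
The first has a vertical axis and the second has a vertical direction. The convex hulls of $K(f,g)$ with its two images have areas
\begin{align*}
P(f,g;s)&=\int(f-sx)^\vee+\int(g+sx)^\vee,\\
Q(f,g;m)&=2\int{\rm conc}\,\max\{f-m,\,g+m\},
\end{align*}
where conc denotes the least concave majorant. Both expressions are jointly sublinear in their three arguments. Hence the sets
\begin{align*}
\calP&=\{(f,g)\ |\ P(f,g;s)\le\sqrt2\,a(f,g)\text{ for some $s$ with }|s|\le a(f,g)\},\\
\calQ&=\{(f,g)\ |\ Q(f,g;m)\le\sqrt2\,a(f,g)\text{ for some $m$ with }|m'|\le a(f,g)\}
\end{align*}
are convex cones in $\calC\times\calC$. They are invariant under the exchange of $f$ and $g$, and under $x\mapsto-x$. We shall show that they cover $\calC\times\calC$.

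If $2m$ is a supporting line of the graph of $f$ at $0$, then $f\le2m$ and $m\ge0$ on $[-1,1]$. Thus
\begin{equation}\label{eq:onesided}
P(f,0;0)=E(f),\qquad Q(f,0;m)\le2f(0),\qquad |m'|\le f(0)\le\int f .
\end{equation}
Call $(\Lambda_p,0)$ and $(0,\Lambda_p)$ \emph{elementary pairs}. Such a pair is \emph{inner}, \emph{critical} or \emph{outer} according as $|p|<c$, $|p|=c$ or $|p|>c$. We have $\int\Lambda_p=1$, $E(\Lambda_p)=1+|p|$ and $\Lambda_p(0)=1/(1+|p|)$. So by \eqref{eq:onesided}, inner pairs lie in $\calP$, outer pairs lie in $\calQ$, and critical pairs lie in both. The main point is that an inner and an outer pair can always be balanced against each other.

\begin{lem}\label{lem:pair}
For every outer pair and every inner pair, some linear combination of the two with positive coefficients lies in $\calP\cap\calQ$.
\end{lem}

\begin{proof}[{\bf Proof of Lemma \ref{lem:pair}}]
By symmetry, we may assume that the outer pair is $(\Lambda_p,0)$ with $p>c$.

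Suppose first that the inner pair is $(\Lambda_q,0)$. Since $\Lambda_p(0)<1/\sqrt2<\Lambda_q(0)$, some proper convex combination $f$ of the two tents has $f(0)=1/\sqrt2$. Theorem \ref{thm:func} gives $E(f)\le\sqrt2$, and so $(f,0)\in\calP\cap\calQ$ by \eqref{eq:onesided}.

Now let the inner pair be $(0,\Lambda_q)$, where $|q|<c$. There are three cases.

\medskip
\noindent\emph{Case 1: $p+|q|\le2c$.} Take $f=\Lambda_p$ and $g=\Lambda_q$, so that $a=2$. Then
\[
P(f,g;0)=2+p+|q|,\qquad Q(f,g;0)=2\int\Lambda_{q,p}=2+p-q ,
\]
and both are at most $2+2c=2\sqrt2$.

\medskip
\noindent\emph{Case 2: $p+|q|>2c$ and $q\le0$.} Take $f=(1+p)\Lambda_p$ and $g=(1-q)\Lambda_q$, so that $a=2+p+|q|>2\sqrt2$. Then $f\le1+x$ and $g\le1-x$. Hence $K(f,g)$ lies in the parallelogram $\{|x|\le1,\ |y-x|\le1\}$, whose area is $4<\sqrt2\,a$. This parallelogram is invariant under both reflections, with $s=1$ and $m(x)=x$.

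\medskip
\noindent\emph{Case 3: $p+q>2c$ and $q>0$.} Put
\[
t=\frac{1-cp}{c-q}>\frac{1-c}{c}>1,
\]
and take $f=(1+p)\Lambda_p$ and $g=t(1+q)\Lambda_q$. Then $a=1+p+t(1+q)$, and $K(f,g)$ has the vertices $A$, $C$, $B=(p,1+p)$ and $D=(q,-t(1+q))$.

Let $m(x)=\frac{1-t}2(1+x)$, and note that $|m'|\le a$. The vertical distance from the graph of $m$ equals $\frac{1+t}2(1+x)$ at each of $A$, $D$ and $B$, and equals $t-1$ at $C$. The least concave majorant of these values is linear on $[-1,p]$ and on $[p,1]$. Therefore
\[
Q(f,g;m)=(1+t)(1+p)+(t-1)(1-p)=2t+2p ,
\]
and by the choice of $t$,
\[
\sqrt2\,a-Q(f,g;m)=\sqrt2\,\bigl(1-cp-t(c-q)\bigr)=0 .
\]

Next let $s=1$. In the coordinates $(x,\,y-x-1)$, the points $A$ and $B$ have height $0$, the point $C$ has height $-2$, and $D$ has height $-(t+1)(1+q)<-2$. The hull consists of a square of side $2$ and a trapezoid with bases $2$ and $2q$. Thus
\[
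P(f,g;1)=4+(1+q)\bigl((t+1)(1+q)-2\bigr)=3+q^2+t(1+q)^2 ,
\]
and
\begin{align*}
P(f,g;1)-\sqrt2\,a&=3+q^2-\sqrt2(1+p)-(1+q)(1-cp)\\
&=1-c-p-q+q^2+cpq .
\end{align*}
The last expression decreases in $p$. Since $p>2c-q$ and $0<q<c$, it is at most
\[
1-3c+2c^2q+(1-c)q^2\le1-3c+c^2+c^3=0 .
\]
This completes the proof of the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:affine}}]
By approximation and an affine change of coordinates, we may assume that $L$ is vertical and that $K=K(f,g)$ with $f,g\in\calC$. By Lemma \ref{lem:decomp}, $(f,g)$ is a combination of finitely many elementary pairs with positive coefficients.

As long as both an inner and an outer pair occur, subtract the largest multiple of their combination from Lemma \ref{lem:pair} which leaves all coefficients non-negative. Each step removes at least one elementary pair. In the end, $(f,g)$ is written as an element of $\calP\cap\calQ$ plus a remainder which contains either no outer pairs or no inner pairs. The remainder lies in $\calP$ in the first case and in $\calQ$ in the second. Since both sets are convex cones,
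\begin{equation}\label{eq:cover}
(f,g)\in\calP\cup\calQ .
\end{equation}
This proves the inequality. Its sharpness is shown in Lemma \ref{lem:triangle} below.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:thin}}]
Let $K=K(f,g)$ be in normal position, and put $a=|K|=4|K|/\diam(K)^2$. We must show that $\alpha(K)\le\sqrt2+9a^2$.

Take the reflection given by \eqref{eq:cover}, writing $s=m'$ if it is of the second kind, so that $|s|\le a$. Let
\[
v=y-sx,\qquad u=\frac{x+sy}{1+s^2}=x+\frac{s}{1+s^2}\,v .
\]
Let $K'$ be the image of $K$ under $(x,y)\mapsto(x,v)$. In these coordinates the reflection is the orthogonal reflection in a vertical or a horizontal line. Let $H$ be the convex hull of $K'$ and its mirror image, so that $|H|\le\sqrt2\,a$.

The height of $K'$ is at most $\max f+\max g+2|s|\le3a$. The height of $H$ is at most $3a$ as well. For a vertical axis it equals the height of $K'$. For a horizontal axis it is the length of a vertical chord of $H$, which is at most $|H|$ because $H$ has horizontal width $2$.

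It follows that the image of $K$ under $(x,y)\mapsto(u,v)$ lies in $H+I$, where $I$ is a horizontal segment of length at most $3a^2$. The body $H+I$ again has a vertical or a horizontal axis of symmetry, and
\[
|H+I|\le\sqrt2\,a+9a^3 .
\]
Finally, $(x,y)\mapsto(u,v)$ is a rotation followed by a diagonal map of determinant one. So the preimage of $H+I$ is an axially symmetric convex body of the same area which contains $K$. This proves the upper bound. The matching lower bound is given in the appendix.
\end{proof}

\section{Appendix}

We verify here that $\sqrt2$ cannot be lowered in Theorems \ref{thm:thin}, \ref{thm:affine} and \ref{thm:boundary}. Let $T$ be the triangle with vertices $A$, $C$ and $B=(c,1)$. Its area is $1$.

\subsection{The affine problem}

\begin{lem}\label{lem:triangle}
If an affine reflection $R$ has a vertical axis or a vertical direction, then $|T\vee RT|\ge\sqrt2$.
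\end{lem}

\begin{proof}[{\bf Proof of Lemma \ref{lem:triangle}}]
Put $H=T\vee RT$. Suppose first that $R(x,y)=(x,2m(x)-y)$. The length of the vertical chord of $H$ over $x$ is a concave function of $x$. It is at least $2|m(\pm1)|$ at $x=\pm1$, and at least $2|1-m(c)|$ at $x=c$. Hence
\begin{align*}
|H|&\ge(1+c)|m(-1)|+2|1-m(c)|+(1-c)|m(1)|,\\
|H|&\ge2|m(-1)|+2|m(1)| .
\end{align*}
Averaging with the weights $1/\sqrt2$ and $1-1/\sqrt2$ gives
\[
|H|\ge|m(-1)|+|m(1)|+\sqrt2\,|1-m(c)| .
\]
Since $m(c)=\frac{1-c}2m(-1)+\frac{1+c}2m(1)$, we have $\sqrt2\,|m(c)|\le|m(-1)|+|m(1)|$. Therefore $|H|\ge\sqrt2$.

Suppose now that $R$ has the axis $x=b$ and a direction of slope $s$. In the coordinates $(x,y-sx)$, the vertices $A,B,C$ have heights $s$, $1-sc$, $-s$. The horizontal chord of $H$ through a vertex with abscissa $x$ has length at least $2|x-b|$. So the part of $H$ between the heights of two vertices has area at least the difference of their heights times the difference of their abscissae.

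If $s\le0$, the pair $A,B$ gives $|H|\ge\sqrt2(1-\sqrt2s)\ge\sqrt2$. If $0<s\le1/\sqrt2$, the height of $A$ lies between those of $C$ and $B$, and $|H|\ge4s+\sqrt2(1-\sqrt2s)\ge\sqrt2$. If $s>1/\sqrt2$, the pair $A,C$ gives $|H|\ge4s>\sqrt2$.
\end{proof}

\subsection{Thin triangles}

Let $T_\varepsilon$ be the image of $T$ under $(x,y)\mapsto(x,\varepsilon y)$. By Theorem \ref{thm:boundary}, $\alpha(T_\varepsilon)\le\sqrt2$. Conjugating an optimal reflection for $T_\varepsilon$ by this map, we obtain an affine reflection $R_\varepsilon$ with $|T\vee R_\varepsilon T|=\alpha(T_\varepsilon)$. Its linear part has the form
\[
\begin{pmatrix}\cos\varphi_\varepsilon&\varepsilon\sin\varphi_\varepsilon\\ \varepsilon^{-1}\sin\varphi_\varepsilon&-\cos\varphi_\varepsilon\end{pmatrix}.
\]
The maps $R_\varepsilon$ are bounded, so $\sin\varphi_\varepsilon\to0$ as $\varepsilon\to0$. Every limit of them is thus an affine involution whose linear part is lower triangular, with diagonal $(1,-1)$ or $(-1,1)$. Such a map is an affine reflection with a vertical direction or a vertical axis. By Lemma \ref{lem:triangle},
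\[
\lim_{\varepsilon\to0}\alpha(T_\varepsilon)=\sqrt2 .
\]
This completes the proof of Theorem \ref{thm:thin}, and shows that Theorem \ref{thm:boundary} is sharp. Together with Theorem \ref{thm:main}, it gives
\[
\sqrt2\le\sup_K\alpha(K)\le\frac32 .
\]

\end{document}
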